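\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\one{\mathbf{1}}
\newcommand\ld[1]{\prescript{\vee}{}{\!#1}}
\newcommand\by[1]{\overset{\eqref{#1}}{=}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\htr}{Tr_h}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}
\allowdisplaybreaks

\begin{document}

\title{Affinization and the horizontal trace via rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

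\begin{abstract}
Mousaaid and Savage proved that the affinization of a rigid monoidal category is isomorphic to its horizontal trace, and that the isomorphism is monoidal in the braided case. We give a short proof of this theorem, including its one-sided statements. Both categories contain \emph{rotations}, and the isomorphism sends a composite containing one rotation to the composite with the same name. Rotations also give a quick derivation of the presentation of the affinization by dot generators.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the comparison between two ways of putting a strict monoidal category $\cC$ on a cylinder:
\begin{itemize}[wide]
\item The \emph{affinization} $\Aff(\cC)$ of \cite{MS21} is given by generators and relations. One adjoins isomorphisms $X \otimes Y \to Y \otimes X$ that carry a strand around the cylinder.
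\item The \emph{horizontal trace} $\htr(\cC)$ of \cite{BHLZ17} is given by a quotient. Its morphisms $X \to Y$ are classes $[Z,f]$ of morphisms $f \colon X \otimes Z \to Z \otimes Y$ in $\cC$.
\end{itemize}
Mousaaid and Savage \cite[Th.~9.4]{MS21} showed that right duals yield a functor $\Theta \colon \Aff(\cC) \to \htr(\cC)$, and that left duals yield a functor $\Theta'$ in the opposite direction. These functors are mutually inverse when $\cC$ is rigid, and they are monoidal when $\cC$ is also braided. We prove all four statements, for the same functors, in Theorem~\ref{main}.

Our proof begins with the observation that, with no assumption on $\cC$, both categories contain \emph{rotations} $\rho_Z \colon Z \otimes W \to W \otimes Z$ obeying the same relations (Lemma~\ref{rotations}). If $\cC$ has left duals, then every morphism of $\htr(\cC)$ has the form $b \circ \rho_Z \circ a$ with $a$ and $b$ in $\cC$, and we define $\Theta'$ by
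\[
  b \circ \rho_Z \circ a \longmapsto b \circ \rho_Z \circ a.
\]
Three applications of the naturality of $\rho$, and one of its multiplicativity, show that this rule is a well-defined functor. Right duals are needed only to invert the rotations of $\htr(\cC)$.

The gain comes from being free to choose $a$ and $b$. In \cite{MS21}, the functor $\Theta'$ is given by a fixed formula containing a cup and a cap, and the proof proceeds by moving these around. The two arguments compare as follows.
\begin{itemize}
\item There, $\Theta'$ is shown to be well defined by sliding the dual of a morphism around the cylinder. Compatibility with composition is left implicit; to check it from the formula, one compares the dual of a tensor product with the tensor product of the duals. Here neither construction occurs, and left duals enter only through the adjunction \eqref{adj}.
\item There, $\Theta' \circ \Theta$ is computed with cylindrical diagrams, and $\Theta \circ \Theta'$ is left to the reader. Here neither composite requires a computation, since both functors fix the generators.
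\item There, monoidality takes two chains of seven equalities, in which cups and caps pass through crossings. Here it is read off from the definitions, and no duals appear.
\end{itemize}

Sections~\ref{sec:rot} and~\ref{sec:main} contain this proof. The statement on monoidality presupposes two monoidal structures, whose axioms are not checked in \cite{MS21}. So that no work is hidden there, we check them in Section~\ref{sec:tensor}. In Section~\ref{sec:dots} we deduce the other general description of $\Aff(\cC)$ in that paper, namely its presentation by dot generators \cite[Th.~2.6]{MS21}. We use the definitions of \cite{MS21}, but none of its results.

Several of the ingredients have appeared before. The relations defining $\Aff(\cC)$ are the axioms for a \emph{shadow} in the sense of Ponto \cite{Pon10}; see \cite{HR21} for universal shadows. From this point of view $\Theta'$ is a bicategorical trace, and the properties making it a functor are among those established in \cite[\S7]{PS13}. Beliakova, Putyra, and Wehrli \cite[\S3]{BPW19} showed that the rotations make the horizontal trace a preshadow, which is a shadow given right duals and is universal given left duals. Their results contain the substance of Theorem~\ref{main}(a)--(c). The device of factoring a morphism in order to take its trace is borrowed from Stolz and Teichner \cite{ST12}. Our Lemma~\ref{key} is an analogue, for morphisms $X \otimes Z \to Z \otimes Y$, of their result that the trace of an endomorphism of a dualizable object can be computed from any factorization. Our contribution is to show that, once this lemma is placed first, the rest of the comparison needs almost no calculation.

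\section{Rotations}\label{sec:rot}

In all that follows, $\cC$ is an essentially small strict monoidal category with unit object $\one$. We abbreviate $X \otimes Y$, $1_X \otimes f$, and $f \otimes 1_X$ to $XY$, $Xf$, and $fX$. Composition is always written with the symbol $\circ$. For example, $Zb \circ aZ$ means $(1_Z \otimes b) \circ (a \otimes 1_Z)$.

\begin{defin}[{\cite[Def.~2.1]{MS21}}]
The category $\Aff(\cC)$ is formed by adjoining to $\cC$ isomorphisms $\xi_{X,Y} \colon XY \to YX$ and imposing the relations
\begin{equation}\label{coils}
  \xi_{X,YZ} = \xi_{ZX,Y} \circ \xi_{XY,Z}, \qquad
  \xi_{X',Y'} \circ (g \otimes f) = (f \otimes g) \circ \xi_{X,Y},
\end{equation}
for all objects $X,Y,Z$ and morphisms $g \colon X \to X'$, $f \colon Y \to Y'$ of $\cC$.
\end{defin}

\begin{defin}[{\cite[\S2.4]{BHLZ17}}]
The category $\htr(\cC)$ has the objects of $\cC$. A morphism $X \to Y$ is a class $[Z,f]$, where $f \colon XZ \to ZY$ is a morphism of $\cC$, for the equivalence relation generated by
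\begin{equation}\label{slide}
  [Z, f \circ Xg] = [Z', gY \circ f], \qquad g \colon Z \to Z', \quad f \colon XZ' \to ZY.
\end{equation}
Classes are composed by the rule
\begin{equation}\label{comp}
  [Z',f'] \circ [Z,f] = [ZZ', Zf' \circ fZ'].
\end{equation}
\end{defin}

A morphism $f$ of $\cC$ has an image in $\Aff(\cC)$ and an image $[\one,f]$ in $\htr(\cC)$. We denote both by $f$. In the same way, we use a single symbol for the following morphisms of the two categories.

\begin{defin}
The \emph{rotation} $\rho_{Z,W} \colon ZW \to WZ$ is
\[
  \rho_{Z,W} := \xi_{W,Z}^{-1} \ \text{ in } \Aff(\cC), \qquad
  \rho_{Z,W} := [Z, 1_{ZWZ}] \ \text{ in } \htr(\cC).
\]
We shorten this to $\rho_Z$ when $W$ is clear from the context.
\end{defin}

For morphisms $a \colon X \to ZW$ and $b \colon WZ \to Y$ of $\cC$, the rule \eqref{comp} gives
\begin{equation}\label{normal}
  b \circ \rho_{Z,W} \circ a = [Z, Zb \circ aZ] \quad \text{in } \htr(\cC).
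\end{equation}

\begin{lem}\label{rotations}
In both $\Aff(\cC)$ and $\htr(\cC)$, we have $\rho_{\one,W} = 1_W$ and
\begin{gather}
  \rho_{Z',WZ} \circ \rho_{Z,Z'W} = \rho_{ZZ',W}, \label{mult} \\
  \rho_{Z',W'} \circ (g \otimes h) = (h \otimes g) \circ \rho_{Z,W}
  \quad \text{for } g \colon Z \to Z',\ h \colon W \to W' \text{ in } \cC. \label{nat}
\end{gather}
\end{lem}

\begin{proof}
In $\Aff(\cC)$, the relations \eqref{mult} and \eqref{nat} are the relations \eqref{coils}, rewritten for the inverses. By \eqref{mult}, the isomorphism $\rho_{\one,W}$ is idempotent, so it is the identity. In $\htr(\cC)$, the first two assertions hold by definition. By \eqref{normal}, the two sides of \eqref{nat} are $[Z', (g \otimes h)Z']$ and $[Z, Z(h \otimes g)]$, and these agree by \eqref{slide} with $f = ZhZ'$.
\end{proof}

Thus a functor out of $\Aff(\cC)$ amounts to a functor out of $\cC$ together with a family of \emph{isomorphisms} satisfying \eqref{mult} and \eqref{nat}.

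Now suppose that $\cC$ has a braiding, that is, natural isomorphisms $\beta_{X,Y} \colon XY \to YX$ with
\begin{equation}\label{hex}
  \beta_{X,YZ} = Y\beta_{X,Z} \circ \beta_{X,Y}Z, \qquad
  \beta_{XY,Z} = \beta_{X,Z}Y \circ X\beta_{Y,Z}.
\end{equation}
These equations force $\beta_{X,\one} = \beta_{\one,X} = 1_X$. In \cite{MS21}, the tensor product of $\cC$ is then extended to both categories. Written in terms of rotations, the extension to $\Aff(\cC)$ is specified by
\begin{equation}\label{whisker}
  \rho_{Z,W} \otimes 1_V = W\beta_{Z,V}^{-1} \circ \rho_{Z,WV}, \qquad
  1_V \otimes \rho_{Z,W} = \rho_{Z,VW} \circ \beta_{V,Z}W.
\end{equation}
The extension to $\htr(\cC)$ is given, for $f \colon XZ \to ZY$ and $f' \colon X'Z' \to Z'Y'$, by
\begin{equation}\label{htensor}
  [Z,f] \otimes [Z',f'] = [ZZ',\ Z\beta_{Y,Z'}Y' \circ (f \otimes f') \circ X\beta_{Z,X'}^{-1}Z'].
\end{equation}

\section{Comparison with the horizontal trace}\label{sec:main}

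We follow the conventions of \cite{MS21} on duals. A \emph{right dual} $Z^\vee$ comes with morphisms $\eta_Z \colon \one \to Z^\vee Z$ and $\epsilon_Z \colon ZZ^\vee \to \one$, and a \emph{left dual} $\ld{Z}$ comes with morphisms $\eta'_Z \colon \one \to Z(\ld{Z})$ and $\epsilon'_Z \colon (\ld{Z})Z \to \one$. Each pair satisfies the zigzag identities. We call $\cC$ \emph{right rigid} or \emph{left rigid} if every object has a dual of the corresponding kind, and \emph{rigid} if both hold.

For a left dual, the zigzag identities express the usual adjunction: every morphism $h \colon U \to ZV$ of $\cC$ can be written as
\begin{equation}\label{adj}
  h = Z\hat h \circ \eta'_Z U \quad \text{for a unique } \hat h \colon (\ld{Z})U \to V,
\end{equation}
namely $\hat h = \epsilon'_Z V \circ (\ld{Z})h$.

A \emph{factorization} of $f \colon XZ \to ZY$ is an expression $f = Zb \circ aZ$, where $W$ is an object and $a \colon X \to ZW$, $b \colon WZ \to Y$ are morphisms of $\cC$. The following pictures, which are not used in the proofs, show why this notion is useful. After $f$ has been factored, its two ends labeled $Z$ can be joined behind the cylinder by a strand that never turns downward:
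\[
  Zb \circ aZ =\
  \begin{tikzpicture}[baseline=-0.5ex]
    \draw (-0.28,-0.95) node[below] {$\scriptstyle X$} -- (-0.28,-0.5);
    \draw (0.28,0.5) -- (0.28,0.95) node[above] {$\scriptstyle Y$};
    \draw (0,-0.5) -- (0,0.5);
    \node at (0.22,0) {$\scriptstyle W$};
    \draw (-0.55,-0.5) -- (-0.55,0.95) node[above] {$\scriptstyle Z$};
    \draw (0.55,-0.95) node[below] {$\scriptstyle Z$} -- (0.55,0.5);
    \filldraw[fill=white,rounded corners=2pt] (-0.7,-0.68) rectangle (0.15,-0.32);
    \filldraw[fill=white,rounded corners=2pt] (-0.15,0.32) rectangle (0.7,0.68);
    \node at (-0.28,-0.5) {$\scriptstyle a$};
    \node at (0.28,0.5) {$\scriptstyle b$};
  \end{tikzpicture}
  \ ,\qquad\qquad
  b \circ \rho_Z \circ a =\
  \begin{tikzpicture}[baseline=-0.5ex]
    \draw[red,dashed] (-1.05,-0.95) -- (-1.05,0.95);
    \draw[red,dashed] (1.05,-0.95) -- (1.05,0.95);
    \draw (-0.28,-0.95) node[below] {$\scriptstyle X$} -- (-0.28,-0.5);
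    \draw (0.28,0.5) -- (0.28,0.95) node[above] {$\scriptstyle Y$};
    \draw (0,-0.5) -- (0,0.5);
    \node at (0.22,0) {$\scriptstyle W$};
    \draw (-0.55,-0.32) to[out=90,in=-20] (-1.05,0);
    \draw (1.05,0) node[right] {$\scriptstyle Z$} to[out=160,in=-90] (0.55,0.32);
    \filldraw[fill=white,rounded corners=2pt] (-0.7,-0.68) rectangle (0.15,-0.32);
    \filldraw[fill=white,rounded corners=2pt] (-0.15,0.32) rectangle (0.7,0.68);
    \node at (-0.28,-0.5) {$\scriptstyle a$};
    \node at (0.28,0.5) {$\scriptstyle b$};
  \end{tikzpicture}
  .
\]

\begin{lem}\label{key}
If $Z$ has a left dual, then every $f \colon XZ \to ZY$ has a factorization $f = Zb \circ aZ$. The morphism $t(Z,f) := b \circ \rho_Z \circ a$ of $\Aff(\cC)$ is the same for all factorizations of $f$.
\end{lem}

\begin{proof}
By \eqref{adj}, one factorization is given by $a = \eta'_Z X$ and $b = \hat f$. For an arbitrary factorization, substituting $a = Z\hat a \circ \eta'_Z X$ gives $f = Z(b \circ \hat aZ) \circ \eta'_Z XZ$. Hence $\hat f = b \circ \hat aZ$ by uniqueness, and
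\[
  b \circ \rho_Z \circ a
  = b \circ \rho_Z \circ Z\hat a \circ \eta'_Z X
  \by{nat} b \circ \hat aZ \circ \rho_Z \circ \eta'_Z X
  = \hat f \circ \rho_Z \circ \eta'_Z X. \qedhere
\]
\end{proof}

\begin{theo}[{\cite[Th.~9.4]{MS21}}]\label{main}
\leavevmode
\begin{enumerate}
\item For right rigid $\cC$, the assignments
\[
  f \mapsto [\one,f], \qquad
  \xi_{X,Y} \mapsto [Y^\vee, \eta_Y \otimes 1_X \otimes \epsilon_Y], \qquad
  \xi_{X,Y}^{-1} \mapsto [Y, 1_{YXY}]
\]
define an identity-on-objects functor $\Theta \colon \Aff(\cC) \to \htr(\cC)$.
\item For left rigid $\cC$, the assignment
\begin{equation}\label{formula}
  [Z, f \colon XZ \to ZY] \mapsto \epsilon'_Z Y \circ (\ld{Z})f \circ \xi_{XZ,\ld{Z}} \circ X\eta'_Z
\end{equation}
defines an identity-on-objects functor $\Theta' \colon \htr(\cC) \to \Aff(\cC)$.
\item For rigid $\cC$, these functors are inverse to each other.
\item For braided rigid $\cC$, they are isomorphisms of strict monoidal categories.
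\end{enumerate}
\end{theo}

\begin{proof}
\begin{enumerate}[wide]
\item By Lemma~\ref{rotations}, we need only show that $s = [Y^\vee, \eta_Y \otimes 1_X \otimes \epsilon_Y]$ is inverse to $\rho_{Y,X}$. As in \cite{MS21}, this follows from the zigzag identity $\epsilon_Y Y \circ Y\eta_Y = 1_Y$:
\begin{align*}
  s \circ \rho_{Y,X} &= [YY^\vee,\ Y\eta_Y X \circ YX\epsilon_Y]
    \by{slide} [\one,\ \epsilon_Y YX \circ Y\eta_Y X] = 1_{YX}, \\
  \rho_{Y,X} \circ s &= [Y^\vee Y,\ \eta_Y XY \circ X\epsilon_Y Y]
    \by{slide} [\one,\ X\epsilon_Y Y \circ XY\eta_Y] = 1_{XY}.
\end{align*}

\item Let $f$ and $g$ be as in \eqref{slide}. By \eqref{adj}, we have $f = Zb \circ aZ'$, where $W = (\ld{Z})X$, $a = \eta'_Z X \colon X \to ZW$, and $b = \hat f \colon WZ' \to Y$. This gives factorizations
\[
  f \circ Xg = Z(b \circ Wg) \circ aZ, \qquad gY \circ f = Z'b \circ (gW \circ a)Z',
\]
and so
\[
  t(Z, f \circ Xg) = b \circ Wg \circ \rho_Z \circ a
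  \by{nat} b \circ \rho_{Z'} \circ gW \circ a = t(Z', gY \circ f).
\]
We may therefore define $\Theta'([Z,f]) := t(Z,f)$. By \eqref{normal} and Lemma~\ref{key}, every morphism of $\htr(\cC)$ has the form $b \circ \rho_Z \circ a$ with $a,b$ in $\cC$, and every expression of this form satisfies
\begin{equation}\label{same}
  \Theta'(b \circ \rho_Z \circ a) = b \circ \rho_Z \circ a.
\end{equation}
In particular, the rotations and the morphisms of $\cC$ generate $\htr(\cC)$, and $\Theta'$ fixes them. (For morphisms of $\cC$, take $Z = \one$.)

To see that $\Theta'$ is a functor, it now suffices to check that $\Theta'(v \circ u) = \Theta'(v) \circ u$ when $u$ is one of these generators. If $u$ is in $\cC$, absorb it into $a$ in \eqref{same}. If $u = \rho_{Z,W}$, write $v = [U,f] = \hat f \circ \rho_U \circ \eta'_U WZ$. In both categories,
\[
  (\hat f \circ \rho_U \circ \eta'_U WZ) \circ \rho_Z
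  \by{nat} \hat f \circ \rho_U \circ \rho_Z \circ Z\eta'_U W
  \by{mult} \hat f \circ \rho_{ZU} \circ Z\eta'_U W.
\]
The left side is $v \circ u$ in $\htr(\cC)$, and it is $\Theta'(v) \circ u$ in $\Aff(\cC)$. By \eqref{same}, $\Theta'$ takes the right side in $\htr(\cC)$ to the right side in $\Aff(\cC)$, as required.

Finally, Lemma~\ref{rotations} gives $\rho_{\ld{Z}} \circ \rho_Z \circ \eta'_Z X = \rho_{Z(\ld{Z})} \circ \eta'_Z X = X\eta'_Z$. Hence the right side of \eqref{formula}, which is $\hat f \circ \rho_{\ld{Z}}^{-1} \circ X\eta'_Z$, equals $\hat f \circ \rho_Z \circ \eta'_Z X = t(Z,f)$.

\item Both functors fix the rotations and the morphisms of $\cC$. These generate each of the two categories under composition and inversion, so both composites are identity functors.

\item In $\htr(\cC)$, the definition \eqref{htensor} reads
\[
  \rho_{Z,W} \otimes 1_V = [Z, ZW\beta_{Z,V}^{-1}], \qquad
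  1_V \otimes \rho_{Z,W} = [Z, \beta_{V,Z}WZ].
\]
By \eqref{normal}, these are the equations \eqref{whisker}. So $\Theta$ commutes with the functors $- \otimes 1_V$ and $1_V \otimes -$ on generators, and hence on all morphisms. Since $u \otimes v = (u \otimes 1) \circ (1 \otimes v)$, it is strict monoidal, and then so is its inverse. \qedhere
\end{enumerate}
\end{proof}

\begin{rem}
The morphism $t(Z,f) = \hat f \circ \rho_Z \circ \eta'_Z X$ depends linearly on $f$ when $\cC$ is linear. So the proof also covers the linear horizontal trace, in which the relations \eqref{slide} are imposed on $\bigoplus_Z \Hom_\cC(XZ,ZY)$. Parts (a)--(c) hold for 2-categories as well (see \cite[\S11]{MS21}), with the same proof: one reads juxtaposition as horizontal composition.
\end{rem}

\section{Tensor products}\label{sec:tensor}

In this section and the next, $\cC$ is braided. We verify here that the monoidal structures appearing in Theorem~\ref{main}(d) exist. Expanding by \eqref{hex} and cancelling $\beta_{Z,Z'}$ against its inverse gives the identity
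\begin{equation}\label{cancel}
  \beta_{WZ,Z'}W' \circ W\beta_{Z,Z'W'}^{-1} = \beta_{W,Z'} \otimes \beta_{Z,W'}^{-1},
\end{equation}
which we will use twice.

\begin{prop}[{\cite[Prop.~2.5]{MS21}}]\label{tensor}
Exactly one strict monoidal structure on $\Aff(\cC)$ extends that of $\cC$ and satisfies \eqref{whisker}. For this structure,
\begin{equation}\label{two}
  \rho_{Z,W} \otimes \rho_{Z',W'} = W\beta_{Z,W'}^{-1}Z' \circ \rho_{ZZ',WW'} \circ Z\beta_{W,Z'}W'.
\end{equation}
\end{prop}

\begin{proof}
Set $R_V(f) = fV$ and $L_V(f) = Vf$ for $f$ in $\cC$, and let $R_V(\rho_{Z,W})$ and $L_V(\rho_{Z,W})$ be the two right sides in \eqref{whisker}. These are invertible, and they are natural in $Z$, $W$, and $V$ with respect to morphisms of $\cC$. In particular they satisfy \eqref{nat}. They satisfy \eqref{mult} because Lemma~\ref{rotations} and \eqref{hex} give
\begin{align*}
  R_V(\rho_{Z',WZ}) \circ R_V(\rho_{Z,Z'W})
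    &= WZ\beta_{Z',V}^{-1} \circ W\beta_{Z,V}^{-1}Z' \circ \rho_{ZZ'} = R_V(\rho_{ZZ',W}), \\
  L_V(\rho_{Z',WZ}) \circ L_V(\rho_{Z,Z'W})
    &= \rho_{ZZ'} \circ Z\beta_{V,Z'}W \circ \beta_{V,Z}Z'W = L_V(\rho_{ZZ',W}).
\end{align*}
So $R_V$ and $L_V$ are endofunctors of $\Aff(\cC)$, equal to the identity when $V = \one$. We have $R_UR_V = R_{VU}$, $L_UL_V = L_{UV}$, and $L_UR_V = R_VL_U$, since these equalities hold on $\cC$ and
\begin{align*}
  R_UR_V(\rho_{Z,W}) &= W\beta_{Z,V}^{-1}U \circ WV\beta_{Z,U}^{-1} \circ \rho_Z = R_{VU}(\rho_{Z,W}), \\
  L_UL_V(\rho_{Z,W}) &= \rho_Z \circ \beta_{U,Z}VW \circ U\beta_{V,Z}W = L_{UV}(\rho_{Z,W}), \\
  L_UR_V(\rho_{Z,W}) &= UW\beta_{Z,V}^{-1} \circ \rho_Z \circ \beta_{U,Z}WV = R_VL_U(\rho_{Z,W}).
\end{align*}

It remains to prove that $L_Y(v) \circ R_{X'}(u) = R_{Y'}(u) \circ L_X(v)$ for $u \colon X \to Y$ and $v \colon X' \to Y'$. Indeed, the common value is then the only possible definition of $u \otimes v$, and it is functorial, associative, and unital by the above. The equation is preserved by composition and inversion in each variable. It holds when $u$ or $v$ is in $\cC$, by naturality in $V$. So let $u = \rho_{Z,W}$ and $v = \rho_{Z',W'}$. By \eqref{cancel} for the first line, and \eqref{mult} and \eqref{hex} for the second,
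\begin{align*}
  L_Y(v) \circ R_{X'}(u) &= \rho_{Z'} \circ (\beta_{W,Z'} \otimes \beta_{Z,W'}^{-1}) \circ \rho_Z, \\
  R_{Y'}(u) \circ L_X(v) &= W\beta_{Z,W'}^{-1}Z' \circ
    \big( WW'\beta_{Z,Z'}^{-1} \circ \rho_{Z'Z} \circ \beta_{Z,Z'}WW' \big) \circ Z\beta_{W,Z'}W'.
\end{align*}
Both equal the right side of \eqref{two}, by Lemma~\ref{rotations}.
\end{proof}

\begin{cor}
If $\cC$ is also rigid, then \eqref{htensor} defines a strict monoidal structure on $\htr(\cC)$.
\end{cor}

\begin{proof}
Transport the structure of Proposition~\ref{tensor} along the isomorphism of Theorem~\ref{main}(c). Choose factorizations $f = Zb \circ aZ$ and $f' = Z'b' \circ a'Z'$, through objects $W$ and $W'$. By naturality of $\beta$ and \eqref{cancel}, the right side of \eqref{htensor} is
\[
  [ZZ',\ ZZ'(b \otimes b') \circ Z(\beta_{W,Z'} \otimes \beta_{Z,W'}^{-1})Z' \circ (a \otimes a')ZZ'].
\]
By \eqref{normal} and \eqref{two}, this is $(b \otimes b') \circ (\rho_{Z,W} \otimes \rho_{Z',W'}) \circ (a \otimes a')$ in the transported structure, which is the transported product of $[Z,f]$ and $[Z',f']$.
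\end{proof}

\section{Dot generators}\label{sec:dots}

We finish with the presentation of $\Aff(\cC)$ as a monoidal category, for which no rigidity is assumed. The change of generators is that of \cite{MS21}; see \cite{SSS26} for a twisted version. We match the two sets of relations in pairs, which handles both directions at once.

\begin{theo}[{\cite[Th.~2.6]{MS21}}]
As a strict monoidal category, $\Aff(\cC)$ is presented over $\cC$ by the invertible generators $x_Z = \xi_{\one,Z} \colon Z \to Z$ and the relations
\begin{equation}\label{dots}
  \beta_{V,Z}^{-1} \circ x_ZV = Vx_Z \circ \beta_{Z,V}, \qquad
  x_{Z'} \circ g = g \circ x_Z, \qquad
  x_{ZZ'} = x_Z \otimes x_{Z'},
\end{equation}
for objects $V,Z,Z'$ and morphisms $g \colon Z \to Z'$ of $\cC$.
\end{theo}

\begin{proof}
Fix a strict monoidal functor from $\cC$ to a strict monoidal category $\cD$, and omit it from the notation. As in the proof of Theorem~\ref{main}(d), its strict monoidal extensions to $\Aff(\cC)$ correspond to families of isomorphisms $\rho_{Z,W}$ in $\cD$ satisfying \eqref{whisker}, \eqref{nat}, and \eqref{mult}. It suffices to show that setting $x_Z = \rho_{Z,\one}^{-1}$ identifies these with the families of isomorphisms satisfying \eqref{dots}. Write $y_Z = x_Z^{-1}$.

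For $W = \one$, the equations \eqref{whisker} say that
\begin{equation}\label{change}
  \rho_{Z,V} = \beta_{Z,V} \circ y_ZV = Vy_Z \circ \beta_{V,Z}^{-1}.
\end{equation}
So $x$ determines $\rho$, and the first relation in \eqref{dots} holds. Conversely, given that relation, define $\rho$ by \eqref{change}. Then $\rho_{Z,\one} = y_Z$, and applying \eqref{hex} to the two expressions for $\rho$ yields
\[
  \rho_{Z,WV} = W\beta_{Z,V} \circ \rho_{Z,W}V, \qquad
  \rho_{Z,VW} = V\rho_{Z,W} \circ \beta_{V,Z}^{-1}W,
\]
which is \eqref{whisker}. Next, \eqref{change} and the naturality of $\beta$ show that \eqref{nat} is equivalent to the second relation in \eqref{dots}. Assuming these two relations, we have
\begin{align*}
  W\beta_{Z,Z'}^{-1} \circ (\rho_Z \circ \rho_{Z'}) \circ \beta_{Z,Z'}W
    &\by{whisker} \rho_{Z,W}Z' \circ Z\rho_{Z',W} = \beta_{ZZ',W} \circ (y_Z \otimes y_{Z'})W, \\
  W\beta_{Z,Z'}^{-1} \circ \rho_{Z'Z} \circ \beta_{Z,Z'}W
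    &\by{nat} \rho_{ZZ',W} = \beta_{ZZ',W} \circ y_{ZZ'}W,
\end{align*}
where the equalities on the right come from \eqref{change} and \eqref{hex}. Hence \eqref{mult} is equivalent to the third relation in \eqref{dots}.
\end{proof}

\end{document}
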